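\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathbb J}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bl}{\mathrm B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sh}{\mathsf h}
\newcommand{\sL}{\mathsf L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pe}{\prec_\e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
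\DeclareMathOperator{\diag}{diag}

\title{Generalized resolvents of random band matrices:\\ Sharp estimates for all polynomial band widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $N\times N$ real symmetric random band matrix with band width $W$, general variance profile and general entry distributions. We study $G=(H-Z)^{-1}$, where $Z$ is deterministic and diagonal and $\im Z\ge0$ may vanish at most sites. When $Z$ equals $z\in\mathbb C_+$ on $W$ consecutive sites and a real energy elsewhere, Bourgade, Yang, Yau and Yin proved a local law with error $(W\im z)^{-1/2}+N^{1/2}/W$ for $W\gg N^{3/4}$ and $\im z\gg N^{1/2}/W$. We prove this law for $W\gg N^{1/2}$ and $\im z\gg 1/W$, and we show that the error and the range are optimal. More generally, we determine the order of the error at each site, for every bulk $Z$ and every polynomial band width. In particular, within distance $\ll W^2$ of the absorbing sites the local law holds in the localized phase as well.
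\end{abstract}

\tableofcontents

\section{The model and the results.}

\subsection{The model.}
We index matrices by $\Z_N=\Z/N\Z$. We write $|x-y|$ for the periodic distance and $\Bl(x,r):=\{y:|x-y|\le r\}$. Vectors are identified with diagonal matrices when convenient. Throughout, $\fc>0$ is an arbitrary constant and $N^{\fc}\le W\le N$.

\begin{definition}[Band matrix and bulk parameter]
Let $H$ be real symmetric, with centered entries that are independent up to symmetry. We assume that $S_{xy}:=\E H_{xy}^2$ satisfies
\begin{equation}\label{band}
c_sW^{-1}\one_{|x-y|\le W}\le S_{xy}\le C_sW^{-1}\one_{|x-y|\le C_sW},
\end{equation}
and that $\E|H_{xy}|^q\le C_qS_{xy}^{q/2}$ for every $q\in\mathbb N$. A deterministic diagonal matrix $Z$ with $\Gamma:=\im Z\ge0$ is \emph{in the bulk} if, for a constant $\kappa>0$, there is $M\in\mathbb C^N$ with
\begin{equation}\label{qve}
-M_x^{-1}=Z_x+(SM)_x,\qquad \mu_x:=\im M_x\ge\kappa,\qquad x\in\Z_N .
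\end{equation}
\end{definition}

The imaginary part of \eqref{qve} is
\begin{equation}\label{imqve}
|M|^{-2}\mu=\Gamma+S\mu .
\end{equation}
Hence $\mu_x\asymp|M_x|\asymp1$ and $|Z_x|\le C$. The \emph{generalized resolvent} is $G:=(H-Z)^{-1}$. If $H-Z$ is singular, $G_{xy}$ denotes the limit in $\mathbb C\cup\{\infty\}$ of $((H-Z-\ii\eta_0)^{-1})_{xy}$ as $\eta_0\downarrow0$.

The main example is the one of Bourgade, Yang, Yau and Yin \cite{BFYY}:
\begin{equation}\label{example}
Z_x=z\one_{1\le x\le W}+e\one_{x\notin[1,W]}+g_x,\qquad
S_{xy}=f(x-y)-\zeta\,\frac{1+\delta_{xy}}W\one_{1\le x,y\le W}.
\end{equation}
Here $\im z>0$, the $g_x$ are real, $\zeta\ge0$, and $f$ is a symmetric profile obeying \eqref{band} with $\sum_x f(x)=1$. The energy $e$ lies in a fixed compact subset of $(-2,2)$. By \cite[Lemma 1.3]{BFYY}, if $\zeta+\|g\|_\infty+|z-e|$ is below a small constant, then \eqref{qve} has a solution within $O(\zeta+\|g\|_\infty+|z-e|)$ of $(-e+\ii\sqrt{4-e^2})/2$. Thus $Z$ is in the bulk.

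To see the interest of this example, take $g=0$ and write $H=\left(\begin{smallmatrix}A&B^*\\B&D\end{smallmatrix}\right)$ with $A$ of size $W$. The $W\times W$ corner of $G$ is then the resolvent of $Q_e=A-B^*(D-e)^{-1}B$. This matrix is the basis of the mean field reduction of \cite{BEYY,BYY}.

\subsection{The results.}
An event holds with high probability (w.h.p.) if, for every fixed $D$, its probability is at least $1-N^{-D}$ for large $N$. We write $X\prec Y$ if $|X|\le N^\tau Y$ w.h.p.\ for every fixed $\tau>0$. All estimates are uniform in the indices and in $H$ and $Z$, given the constants above.

Put $\Gamma(\sA):=\sum_{x\in\sA}\Gamma_x$. Our control parameter $\psi(x)>0$ is defined by
\begin{equation}\label{psi}
\psi(x)^2:=\min_{r\ge W}\left(\frac r{W^2}+\frac1{\Gamma(\Bl(x,r))}\right).
\end{equation}
One may think of $\psi(x)^2$ as the resistance between $x$ and the absorbing sites. It satisfies
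\begin{equation}\label{lip}
W^{-1}\le\psi(y)^2\le\psi(x)^2+|x-y|/W^2 .
\end{equation}

\begin{theorem}[Local law]\label{main}
Let $Z$ be in the bulk. For all $x,y$ with $\psi(x),\psi(y)\le N^{-\fc}$,
\[
|G_{xy}-M_x\delta_{xy}|\prec\min\{\psi(x),\psi(y)\}.
\]
\end{theorem}

No smallness of $\psi$ is required at the other sites. The next theorem shows that the bound is attained at every site.

\begin{theorem}[Optimality]\label{sharp}
Let $Z$ be in the bulk, let $x\in\Z_N$, and put $\bar\psi:=\min\{1,\psi(x)\}$. Then
\[
\bar\psi\prec\max_{|u-x|\le C_sW^2\bar\psi^2}|G_{ux}-M_x\delta_{ux}| .
\]
\end{theorem}

In the example \eqref{example} we have $\psi(x)^2\asymp(W\im z)^{-1}+|x|/W^2$. The two theorems therefore give the following.

\begin{corollary}\label{cor}
There is a constant $c>0$ such that the following holds for \eqref{example} whenever $\zeta+\|g\|_\infty+|z-e|\le c$ and $W\im z\ge N^\fc$.
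\begin{enumerate}
\item[(i)] If $W\ge N^{1/2+\fc}$, then
\begin{equation}\label{maxlaw}
\|G-M\|_{\max}\prec\frac1{\sqrt{W\im z}}+\frac{N^{1/2}}W\prec\|G-M\|_{\max}.
\end{equation}
\item[(ii)] If $W\le N^{1/2}$, then $\|G-M\|_{\max}\ge N^{-\tau}$ w.h.p.\ for every fixed $\tau>0$.
\item[(iii)] For every $W\ge N^\fc$ and all $|x|,|y|\le N^{-\fc}W^2$,
\[
|G_{xy}-M_x\delta_{xy}|\prec\frac1{\sqrt{W\im z}}+\frac{\min\{|x|,|y|\}^{1/2}}{W}.
\]
\end{enumerate}
\end{corollary}

The upper bound in \eqref{maxlaw} is the conclusion of \cite[Theorem 1.4]{BFYY}, whose strong form relies on \cite{YaYi}. That theorem requires $W\gg N^{3/4}$, $\im z\gg N^{1/2}/W$, $\|g\|_\infty\le W^{-3/4}$, and polynomially small $\zeta$ and $|z-e|$. To our knowledge these conditions have not been relaxed since. By Theorem \ref{sharp}, the conclusion of (ii) also holds when $W\im z\le1$, so neither threshold in (i) can be lowered. Part (iii) removes the term $N^{1/2}/W$ in the corner. It says that $Q_e$ obeys a local law with the same error as a $W\times W$ Wigner matrix, on both sides of the localization transition.

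For a scalar spectral parameter, the range $W\gg N^{1/2}$ was reached by Yau and Yin \cite{YY} for a Gaussian block model, following \cite{DY}, and by Erd\H os and Riabov \cite{ER} for general band matrices. See \cite{Dr} for the localized phase and \cite{GR} for the critical window. The local laws of \cite{YY,ER} have $\im z\gg1/N$ at every site. The matrix $Z$ in \eqref{example} is not a small perturbation of such a parameter.

We first treat the case in which $\psi$ is small everywhere. In that case we obtain more, including the diffusion profile. Put
\[
F_{xy}:=|G_{xy}|^2,\qquad\Theta:=(|M|^{-2}-S)^{-1},\qquad n(\sA):=\sum_{x\in\sA}\psi(x)^2 .
\]

\begin{theorem}[Uniform case]\label{unif}
Let $Z$ be in the bulk, let $\max_x\psi(x)\le\Phi\le N^{-\fc}$, and put $\ell_*:=\min\{N,W^2\Phi^2\}$. Then $H-Z$ is invertible w.h.p. For any fixed $p$ and any deterministic $\sA,\sB\subset\Z_N$,
\begin{align}
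|G_{xy}-M_x\delta_{xy}|^2+\Phi^{-1}\big|(S(F-\Theta)S)_{xy}\big|&\prec\psi(x)^2(1+|x-y|/\ell_*)^{-p},\label{u1}\\
\|\one_\sA(G-M)\one_\sB\|^2&\prec\Phi^2+n(\sA)+n(\sB)+n(\sA)n(\sB).\label{u2}
\end{align}
\end{theorem}

Note that $\max_x\psi(x)^2\le N/W^2+1/\Tr\Gamma$. So for $W\gg N^{1/2}$ it suffices that $\Tr\im Z\ge N^\fc$, wherever the absorption is placed. We do not treat the spectral edge or complex entries, and all our estimates are up to factors $N^\tau$.

\subsection{Sketch of proof.}
We switch on $H$ gradually, while $Z$ moves along a characteristic that keeps $M$ fixed. This is the flow method of \cite{SW,DY,YY,ER}. In place of Brownian motion we resample the entries. This preserves their law up to scaling, so no comparison argument is needed. A different jump process is combined with characteristics by Henheik and Knowles \cite{HK} for Erd\H os--R\'enyi graphs.

As in \cite{EKYY,BFYY}, the entries of $G$ are controlled by $T=SF$. The equation for $T$ contains longer products of resolvents. To bound them we use an idea of Lai and Yang \cite{LY}: one controls the operator norms of blocks of $G$ along the flow, and combines them with Hilbert--Schmidt norms.

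The linearized equation for $T$ is unstable. In \cite{YY,ER}, and in two-sided form in \cite{LY}, the instability is removed by a sum-zero property that comes from Ward's identity. Here $\Gamma$ is rough and there is no translation invariance. We use Ward's identity to compare the error with the Dirichlet form of a killed random walk (Lemma \ref{stab}). This gives Theorem \ref{unif}.

If $\psi$ is large somewhere, the flow cannot be run to the end. We then compare $G$ with a resolvent $G'$ that has extra absorption everywhere. After the rows in a suitable set $\T\ni x,y$ are removed, the two resolvents differ near $\T$ by a matrix of small rank, whose norm we do not control. The removed rows are independent of that matrix. They spread its effect evenly over $\T$, and this gives Theorem \ref{main}.

\section{Tools for the proof of Theorem \ref{unif}}

We fix a partition of $\Z_N$ into intervals, called \emph{blocks}, with between $W/4$ and $W/2$ sites. Let $P_x$ be the projection onto $\Bl(x,2C_sW)$ and $E_x:=\diag(S_{xu})_u\le C_sW^{-1}P_x$. We have $G^{\mathsf T}=G$ and Ward's identity
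\begin{equation}\label{ward}
\im G=G^*\Gamma G=G\Gamma G^* .
\end{equation}
Let $G^{(\T)}$ be the resolvent after the rows and columns in $\T$ are removed, extended by zero. With $\sh:=H_{\T^c\T}$, Schur's formulas read
\begin{equation}\label{schur}
\begin{gathered}
(G_{\T\T})^{-1}=(H-Z)_{\T\T}-\sh^{\mathsf T}G^{(\T)}\sh,\qquad G_{\T^c\T}=-G^{(\T)}\sh\, G_{\T\T},\\
G^{(\T)}=G-G_{\cdot\T}(G_{\T\T})^{-1}G_{\T\cdot}\,.
\end{gathered}
\end{equation}
We use two standard probabilistic inequalities.

\begin{lemma}[Large deviations, {\cite[Appendix B]{EKYY}}]\label{lde}
Let $\xi_i$ be independent, real and centered, with $\E|\xi_i|^q\le C_qW^{-q/2}$ for all $q$. For deterministic $b$ and $A$,
\[
\sum_ib_i\xi_i\prec W^{-1/2}\|b\|,\qquad\sum_{i,j}(\xi_i\xi_j-\E\xi_i\xi_j)A_{ij}\prec W^{-1}\|A\|_\HS .
\]
\end{lemma}

\begin{lemma}[Matrix Freedman inequality, {\cite[Corollary 1.3]{Tr}}]\label{freed}
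Let $Y$ be a $d_1\times d_2$ matrix martingale starting at $0$, whose increments $\delta Y$ have norm at most $b$. Let $v_t$ be the larger of the norms of the predictable sums of $\delta Y\delta Y^*$ and $\delta Y^*\delta Y$ up to time $t$. Then
\[
\mathbb P(\exists t:\ \|Y_t\|\ge u,\ v_t\le v)\le(d_1+d_2)\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).
\]
\end{lemma}

This extends to compensated jump processes driven by finitely many Poisson clocks of bounded rate: replace the clocks by Bernoulli trials on a fine grid. We apply it as follows. Let $\sigma$ be a stopping time, and let $b_t\in[N^{-C},N^C]$ be deterministic and increasing. Suppose that for all $t<\sigma$ the possible jumps at time $t$ are $\prec b_t$ and $v_t\prec b_t^2$. Then $\|Y_t\|\prec b_t$ for all $t\le\sigma$. To see this, stop when one of the two bounds first fails, and split the range of $b_t$ dyadically.

\subsection{The flow.}
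In this section and the next, the assumptions of Theorem \ref{unif} are in force. Fix $\e>0$, small in terms of $\fc$, and put $\rho:=N^{\e^2}$. We may assume $p\ge100\e^{-2}$. We write $X\pe Y$ if $X\prec N^{C\e}Y$ with an absolute constant $C$ in the exponent. Multiplicative constants may depend on $\e$ and $p$.

We truncate $H_{xy}$ at $N^{o(1)}S_{xy}^{1/2}$, where $o(1)$ tends to zero slowly, and then restore its mean and variance. W.h.p.\ this changes $H$ by $O(N^{-D})$ for every $D$. The change is undone in Section \ref{sec3}.

Let $t_0:=N^{-10p}$ and $t_1:=1-t_0$. Let $\xi(t_0)$ have the law of $H$. For each unordered pair $\alpha=\{x,y\}$, replace $\xi_{xy}=\xi_{yx}$ by an independent copy at the rings of a Poisson clock of rate $1/(2t)$. Put
\[
H_t:=\sqrt t\,\xi(t),\qquad Z_t:=Z+(1-t)SM,\qquad G_t:=(H_t-Z_t)^{-1},\qquad\Theta_t:=(|M|^{-2}-tS)^{-1}.
\]
Then $H_t$ has the law of $\sqrt tH$ and $-M^{-1}=Z_t+tSM$. By \eqref{imqve},
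\begin{equation}\label{gammat}
\Gamma_t:=\im Z_t=\Gamma+(1-t)S\mu=\Theta_t^{-1}\mu .
\end{equation}
Define $\psi_t$ and $n_t$ with $\Gamma_t$ in place of $\Gamma$, and set
\begin{gather*}
\eta_*:=\frac1{\ell_*\Phi^2}\in[N^{-1},1],\qquad\eta_t:=\max\{1-t,\eta_*\},\qquad\ell_t:=\min\{N,W\eta_t^{-1/2}\},\qquad\theta_t:=\frac1{\ell_t\eta_t},\\
\omega_t(x,y):=\Big(1+\frac{|x-y|}{\ell_t}\Big)^{-p},\qquad\Upsilon_t(x,y):=\psi_t(x)^2\omega_t(x,y),\qquad\varsigma_t:=\min\{\theta_t,\omega_t\}^{1/2}.
\end{gather*}
The quantities $\psi_t,\ell_t,\theta_t,\Upsilon_t$ increase with $t$, and $\ell_{t_1}=\ell_*$, $\theta_{t_1}=\Phi^2$. We often omit $t$. We have
\begin{equation}\label{scales}
W^{-1}\le\ell_t/W^2\le\theta_t\le\Phi^2,\qquad\psi_t^2\le C\theta_t .
\end{equation}
For the last bound, take $r=\ell_t$ in \eqref{psi} if $\eta_t=1-t$, and use $\psi_t\le\psi$ otherwise. Since $\min\{\omega(a,x),\omega(x,b)\}\le C\omega(a,b)$ and $\theta^{-1/p}\le N^\e$,
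\begin{equation}\label{conv}
\sum_x\Upsilon(a,x)\Upsilon(x,b)\le\frac C\eta\Upsilon(a,b),\qquad\sum_x\varsigma(a,x)\le CN^\e\ell\theta^{1/2}.
\end{equation}

For an interval $J$ and a real vector $\phi$, define the Dirichlet forms
\[
\cD_{t,J}(\phi):=\frac1W\sum_{x,y\in J,\,|x-y|\le W}(\phi_x-\phi_y)^2+\sum_{x\in J}\Gamma_{t,x}\phi_x^2,\qquad\cD_t:=\cD_{t,\Z_N}.
\]
The following deterministic lemma is proved in Section \ref{sec5}.

\begin{lemma}\label{det}
We have $\|\Theta_t\|\le C/\eta_t$ for $t\in[0,1]$. For $t\in[0,1)$ the following hold.
\begin{enumerate}
\item[(i)] The matrix $(1-tM^2S)^{-1}$ is uniformly bounded for the norm $\max_x|v_x|/\psi_t(x)$.
\item[(ii)] We have $\eta_t\|\phi\|^2\le C\cD_t(\phi)$. For intervals $J'\subset J$ with $|J'|\ge W$,
\begin{equation}\label{poinc}
\frac1{|J'|}\sum_{x\in J'}\phi_x^2\le C\Big(\frac{|J|}{W^2}+\frac1{\Gamma_t(J)}\Big)\cD_{t,J}(\phi).
\end{equation}
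\item[(iii)] The vector $h^a_x:=(\Theta_tS)_{xa}$ satisfies
\[
0\le h^a_x\le C\min\{\psi_t(a)^2,\ \psi_t(x)^2,\ Ne^{-c|a-x|/\ell_t}\}.
\]
In particular, the entries of $S\Theta_t$, $\Theta_tS$ and $S\Theta_tS$ are $\prec\Upsilon_t$.
\item[(iv)] For every real vector $\chi$,
\[
\cD_t(\chi h^a/\mu)\le C\sum_x\chi_x^2S_{ax}h_x^a+C\sum_{x,y}S_{xy}(\chi_x-\chi_y)^2h^a_xh^a_y .
\]
\end{enumerate}
\end{lemma}

Our main observables are
\[
T_t:=SF_t,\qquad X_t:=S(F_t-\Theta_t)S,\qquad\Lambda_t:=\|G_t-M\|_{\max},
\]
and we use the norm $\|A\|_t:=\max_{a,b}|A_{ab}|/\Upsilon_t(a,b)$. Let $\mathcal A$ consist of the balls $\Bl(x,2C_sW)$ and the two sets in \eqref{u2}. Let $\sigma$ be the infimum of $t_1$ and of the times at which one of the bounds
\begin{equation}\label{boot}
\Lambda_t\le\Phi^{1/2},\qquad\|X_t\|_t\le\Phi^{1/2},\qquad\|\one_\sA G_t\one_\sA\|\le N^\e(1+n_t(\sA))\quad(\sA\in\mathcal A)
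\end{equation}
fails. Since $G_{t_0}-M$ and $X_{t_0}$ are $O(N^{-4p})$, while $\Upsilon_t\ge N^{-p-1}$, we have $\sigma>t_0$.

Estimates with $\prec$ are meant to hold at all the indicated times simultaneously. Those obtained from Lemma \ref{lde} at fixed times have this property, up to harmless additive errors $N^{-D}$. Indeed, they hold on a grid of mesh $N^{-D'}$. With probability $1-N^{C-D'}$ no two jumps are within $2N^{-D'}$ of each other. Between jumps, all quantities involved have Lipschitz constants at most $N^C$.

\subsection{The self-consistent equation estimate.}
The next lemma is a weighted form of \cite[Lemma 2.1]{BFYY}.

\begin{lemma}\label{sce}
At all times $t\in[t_0,t_1]$ with $\Lambda_t\le2\Phi^{1/2}$ and $\|X_t\|_t\le1$,
\[
|G_{xy}-M_x\delta_{xy}|^2+T_{xy}\prec\Upsilon_t(x,y).
\]
\end{lemma}

\begin{proof}
For $x\ne y$, \eqref{schur} and Lemma \ref{lde} give
\[
F_{xy}\prec\sum_uS_{xu}|G^{(x)}_{uy}|^2\le2T_{xy}+C\Lambda^2F_{xy}.
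\]
Hence $F_{xy}\prec T_{xy}$. Applying this to $F_{yu}$ in $T_{xy}=\sum_uS_{xu}F_{yu}$, we get $T_{xy}\prec(SFS)_{xy}+S_{xy}\prec\Upsilon(x,y)$, by Lemma \ref{det}(iii) and the assumption on $X$.

Let $v_x:=G_{xx}-M_x$. The first formula in \eqref{schur}, Lemma \ref{lde} and the bounds just proved give $G_{xx}^{-1}=M_x^{-1}-t(Sv)_x+O_\prec(\psi_t(x))$. Therefore
\[
((1-tM^2S)v)_x=O_\prec(\psi_t(x))+O\big(\Lambda\,(S|v|)_x\big).
\]
Lemma \ref{det}(i) and \eqref{lip} allow us to absorb the last term, and $v_x\prec\psi_t(x)$.
\end{proof}

\subsection{The operator norm estimate.}
Let $t<\sigma$ and write $\mathbf g_u:=G\mathbf e_u$. For $\alpha=\{x,y\}$, let $V_\alpha$ have entries $1$ at $(x,y)$ and $(y,x)$, and $0$ elsewhere. A jump at $\alpha$ adds $\Delta V_\alpha$ to $H_t$, where $\Delta=\sqrt t(\xi'_{xy}-\xi_{xy})\prec W^{-1/2}$. It changes $G$ by
\begin{equation}\label{jump}
\delta G=GK_\alpha G,\qquad K_\alpha=-\Delta V_\alpha(1+\Delta GV_\alpha)^{-1}=-\Delta V_\alpha+\Delta^2V_\alpha GV_\alpha+O(|\Delta|^3).
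\end{equation}
The matrix $K_\alpha$ is supported on $\alpha\times\alpha$. Let $\E'$ be the expectation over the new value $\xi'_{xy}$, and put $\J:=(2t)^{-1}\sum_\alpha\E'$. Then
\[
\E'\Delta=-(H_t)_{xy},\qquad\frac{\E'\Delta^2}{2t}=\widetilde S_{xy}:=\frac{S_{xy}+\xi_{xy}^2}2,\qquad\frac{\E'|\Delta|^q}{2t}\prec W^{-q/2}\quad(q\ge2).
\]
Lemma \ref{freed}, applied to sums of independent terms, gives
\begin{equation}\label{stilde}
\|\widetilde S-S\|+\max_x\Big|\sum_y(\widetilde S_{xy}-S_{xy})M_y\Big|\prec W^{-1/2}.
\end{equation}

Between jumps, $\partial_tG=-G\big(H_t/(2t)+\diag(SM)\big)G$. So the drift of $G$ is $G\cW G$, where
\[
\cW:=\J K_\alpha-H_t/(2t)-\diag(SM).
\]
The terms linear in $H_t$ cancel. The matrix $\cW$ vanishes for $|x-y|>C_sW$, and
\[
\cW_{xx}=\sum_y\widetilde S_{xy}G_{yy}-(SM)_x+O_\prec(W^{-1/2}),\qquad\cW_{xy}=\widetilde S_{xy}G_{xy}+O_\prec(W^{-3/2})\quad(x\ne y).
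\]
Summing over a row and using Lemma \ref{sce} and \eqref{stilde}, we obtain
\begin{equation}\label{Wbound}
\|\cW\|\prec\theta^{1/2}.
\end{equation}

\begin{lemma}\label{op}
For $t\le\sigma$ and $\sA,\sB\in\mathcal A$,
\[
\|\one_\sA(G_t-M)\one_\sB\|^2\prec N^{2\e}\Phi^2+N^\e\big(n_t(\sA)+n_t(\sB)+n_t(\sA)n_t(\sB)\big).
\]
\end{lemma}

\begin{proof}
Let $t<\sigma$. By \eqref{ward}, \eqref{gammat} and \eqref{boot},
\[
\|\one_\sA G\|^2\le CN^\e(1+n_t(\sA))/(1-t).
\]
Since $\int_{t_0}^{t_1}(1-t)^{-1}dt\le C\log N$, \eqref{Wbound} shows that the integrated drift of $\one_\sA G\one_\sB$ has squared norm $\prec N^{2\e}\Phi^2(1+n_t(\sA))(1+n_t(\sB))$. This is within the claimed bound.

The jumps are $\delta Y=\sum_{u,v\in\alpha}(K_\alpha)_{uv}\one_\sA\mathbf g_u\mathbf g_v^{\mathsf T}\one_\sB$. Lemma \ref{sce} gives $\|\one_\sB\mathbf g_v\|^2\prec n_t(\sB)+\one_{v\in\sB}$. Hence $\|\delta Y\|^2\prec W^{-1}(1+n_t(\sA))(1+n_t(\sB))$. By \eqref{jump},
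\[
\J|(K_\alpha)_{uv}|^2\prec W^{-1}\one_{|u-v|\le C_sW},
\]
also when $u=v$. As $|\sB|/W\le n_t(\sB)$, it follows that
\[
\|\J\,\delta Y\delta Y^*\|\prec n_t(\sB)\Big\|\sum_u\one_\sA\mathbf g_u\mathbf g_u^*\one_\sA\Big\|\le\frac{CN^\e n_t(\sB)(1+n_t(\sA))}{1-t}.
\]
The same bound, with $\sA$ and $\sB$ exchanged, holds for $\delta Y^*\delta Y$. Now apply Lemma \ref{freed}.
\end{proof}

For $t<\sigma$, Lemmas \ref{sce} and \ref{op} give
\begin{equation}\label{blocks}
\|P_xGP_y\|_\HS\prec W\psi_t(x)\,\omega(x,y)^{1/2},\qquad\|P_xGP_y\|\pe W\psi_t(x)\,\varsigma(x,y).
\end{equation}
The gain in the second bound shows that averaging $F$ over one index is almost as good as averaging over both.

\begin{lemma}\label{point}
For $t<\sigma$, the matrix $\cR:=(F-\Theta_t)S-t|M|^2X$ satisfies
\[
|\cR_{xa}|\pe\psi_t(a)^2\,\varsigma(a,x)\,\omega(a,x)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $A:=E_a^{1/2}G^{(x)}P_x$, and let $\sh$ be column $x$ of $H_t$. By \eqref{schur},
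\[
(FS)_{xa}=|G_{xx}|^2(S_{xa}+\|A\sh\|^2).
\]
The difference $A-E_a^{1/2}GP_x=-E_a^{1/2}\mathbf g_x\mathbf g_x^{\mathsf T}P_x/G_{xx}$ has Hilbert--Schmidt norm $\prec(W\theta\Upsilon(a,x))^{1/2}$. So the mean of $\|A\sh\|^2$ over $\sh$ is
\[
t\|AE_x^{1/2}\|_\HS^2=t(SFS)_{xa}+O_\prec(\theta^{1/2}\Upsilon(a,x)).
\]
By Lemma \ref{lde}, its fluctuation is $\prec W^{-1}\|A\|\|A\|_\HS$. Both errors obey the claimed bound, by \eqref{blocks} and $(\theta\omega)^{1/2}\le\varsigma$. Finally, use $|G_{xx}|^2=|M_x|^2+O_\prec(\theta^{1/2})$ and subtract $\Theta_tS=|M|^2(S+tS\Theta_tS)$.
\end{proof}

\subsection{The $T$-equation estimate.}

\begin{lemma}\label{Teq}
For $t\le\sigma$,
\begin{equation}\label{Xeq}
X_t=\int_{t_0}^t(S\Theta_uX_u+X_u\Theta_uS)\,du+\cN_t,\qquad\|\cN_t\|_t\pe\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a,b$ and let $t<\sigma$. Abbreviate
\[
\Upsilon:=\Upsilon_t(a,b),\qquad w_x:=\omega(a,x)+\omega(b,x),\qquad s_x:=\varsigma(a,x)+\varsigma(b,x),\qquad Y:=GE_bG^*E_aG.
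\]
The quantity $(SFS)_{ab}=\|E_a^{1/2}GE_b^{1/2}\|_\HS^2$ has jumps $2\re\Tr(K_\alpha Y)+q_\alpha$ and drift $2\re\Tr(\cW Y)+\J q_\alpha$, where
\[
q_\alpha:=\|E_a^{1/2}GK_\alpha GE_b^{1/2}\|_\HS^2 .
\]
For $u,v\in\Bl(x,2C_sW)$, Lemma \ref{sce} gives
\begin{equation}\label{pointY}
T_{au}T_{bv}\prec\theta\Upsilon w_x,\qquad|Y_{uv}|^2\le T_{bu}(SFS)_{ab}T_{av}\prec\theta\Upsilon^2w_x .
\end{equation}
Next, write
\[
P_xYP_x=(P_xGE_b^{1/2})(E_b^{1/2}G^*E_a^{1/2})(E_a^{1/2}GP_x).
\]
We apply \eqref{blocks}. We use the operator norm for the outer factor that joins $x$ to the nearer of $a$ and $b$, and the Hilbert--Schmidt norm for the other two factors. This bounds the trace norm:
\begin{equation}\label{traceY}
\|P_xYP_x\|_{\rm tr}\pe W\theta^{1/2}\Upsilon s_x .
\end{equation}

\emph{The martingale.} By \eqref{pointY}, the jumps are $\prec W^{-1/2}\Upsilon$. They equal $-2\Delta\re\Tr(V_\alpha Y)$ up to $O_\prec(\Delta^2\Upsilon(\theta w_x)^{1/2})$, where $x\in\alpha$. By \eqref{traceY} and \eqref{conv}, the rate of quadratic variation is
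\[
\prec W^{-2}\sum_x\|P_xYP_x\|_\HS^2+W^{-1}\theta\ell\Upsilon^2\pe\theta\Upsilon^2/\eta .
\]
So the martingale is $\pe\Phi\Upsilon$, by Lemma \ref{freed}.

\emph{The drift.} By \eqref{Wbound} and \eqref{traceY},
\[
|\Tr(\cW Y)|\le C\|\cW\|W^{-1}\sum_x\|P_xYP_x\|_{\rm tr}\pe\theta^{1/2}\Upsilon/\eta .
\]
By \eqref{jump} and \eqref{pointY},
\[
\J q_\alpha=\sum_{x,y}\widetilde S_{xy}T_{ax}T_{by}+\sum_{x\ne y}\widetilde S_{xy}(G^*E_aG)_{xy}(G^*E_bG)_{yx}+O_\prec(W^{-1/2}\Upsilon/\eta).
\]
From \eqref{blocks} we have $\|P_xG^*E_aGP_x\|_\HS\pe W\psi_t(a)^2\varsigma(a,x)\omega(a,x)^{1/2}$, and likewise for $b$. Since $\varsigma\le\omega^{1/2}$, the second sum is
\begin{equation}\label{exch}
\prec W^{-2}\sum_x\|P_xG^*E_aGP_x\|_\HS\|P_xG^*E_bGP_x\|_\HS\pe\theta\Upsilon\sum_xs_x\pe\theta^{1/2}\Upsilon/\eta .
\end{equation}
In the first sum we replace $\widetilde S$ by $S$. Applying \eqref{stilde} block by block, together with \eqref{pointY}, shows that the error is $\prec W^{-1/2}\Upsilon/\eta$. Thus the drift is $(SFSFS)_{ab}$, up to an error $\pe\Phi\Upsilon/\eta$.

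\emph{Linearization.} We have $\partial_t\Theta_t=\Theta_tS\Theta_t$. Put $\nu:=t|M|^2$. From $(F-\Theta_t)S=\nu X+\cR$ and $S\cR=X-S\nu X$ we obtain
\[
SFSFS-S\Theta_tS\Theta_tS=S\Theta_tX+X\Theta_tS+X(2\nu-\nu S\nu)X+\cR^{\mathsf T}S\cR .
\]
The $(a,b)$ entry of the third term is $O(\Phi\Upsilon/\eta)$, by \eqref{boot} and \eqref{conv}. That of the fourth is bounded as in \eqref{exch}, by Lemma \ref{point}. We integrate in time, using $\int\eta_u^{-1}du\le C\log N$ and the monotonicity of $\Upsilon_u$. The initial value $X_{t_0}$ is absorbed into $\cN_t$.
\end{proof}

\subsection{The stability of the $T$-equation.}
Equation \eqref{Xeq} propagates $X_s$ to $U_{s,t}X_sU_{s,t}^{\mathsf T}$, where
\[
U_{s,t}:=\Theta_s^{-1}\Theta_t=1+(t-s)S\Theta_t.
\]
A direct estimate loses a power of $\eta_s/\eta_t$. The next lemma shows that the true loss is much smaller.

\begin{lemma}\label{stab}
There is an absolute constant $C$ such that, for $s<\sigma$ and $s\le t\le t_1$ with $\eta_s\le N^\e\eta_t$,
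\[
\|U_{s,t}X_sU_{s,t}^{\mathsf T}\|_t\prec\rho^2\delta,\qquad\delta:=\|X_s\|_s+N^{C\e}\Phi .
\]
\end{lemma}

\begin{proof}
Write $X=X_s$ and $U=U_{s,t}$, and take $h^a$ at time $t$. Note that $t-s\le1-s\le\eta_s$ and $\sum_y|X_{xy}|\le C\delta/\eta_s$.

\medskip\noindent\textbf{Step 1.} We claim that for all real $\phi,\phi'$,
\begin{equation}\label{form}
(t-s)^2|\langle\mu\phi,X\mu\phi'\rangle|\prec\rho^2\delta\,\cD_t(\phi)^{1/2}\cD_t(\phi')^{1/2}.
\end{equation}
Since $X$ is symmetric,
\[
\langle\mu\phi,X\mu\phi'\rangle=\sum_x\mu_x(X\mu)_x\phi_x\phi'_x-\frac12\sum_{x,y}\mu_x\mu_yX_{xy}(\phi_x-\phi_y)(\phi_x'-\phi_y').
\]
We bound both sums with absolute values inside. By the Cauchy--Schwarz inequality we may then take $\phi=\phi'$.

The Fourier transform gives $\sum_x(\phi_x-\phi_{x+d})^2\le C(1+|d|^2/W^2)\cD_t(\phi)$. So the second sum contributes at most $C\delta\eta_s^2\theta_s\ell_s^3W^{-2}\cD_t(\phi)\le C\delta\cD_t(\phi)$ to \eqref{form}.

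For the first sum, put $m:=(1-s)X\mu$. Then $|m_x|\le C\delta$. By \eqref{gammat} we also have
\[
m=S(F_s-\Theta_s)(\Gamma_s-\Gamma).
\]
Ward's identity and \eqref{gammat} give $((F_s-\Theta_s)\Gamma_s)_y=\im(G_{s,yy}-M_y)\prec\Phi$. Lemma \ref{point} gives $|(S(F_s-\Theta_s))_{xy}|\prec\delta\theta_s\omega_s(x,y)^{1/2}$. Since $\rho^{-p/2}\le N^{-50}$, these bounds combine to
\[
|m_x|\prec\Phi+\delta\min\{1,\theta_s\Gamma(\Bl(x,\rho\ell_s))\}.
\]
Cover $\Z_N$ by intervals $J$ of length $O(\rho\ell_s)$ with bounded overlap, such that each ball $\Bl(x,\rho\ell_s)$ lies in one of them. By \eqref{poinc}, $\Gamma\le\Gamma_t$ and \eqref{scales},
\[
\eta_s\min\{1,\theta_s\Gamma(J)\}\sum_{x\in J}\phi_x^2\le C\eta_s|J|\Big(\frac{|J|}{W^2}+\theta_s\Big)\cD_{t,J}(\phi)\le C\rho^2\cD_{t,J}(\phi).
\]
Also $\eta_s\Phi\|\phi\|^2\le CN^\e\Phi\cD_t(\phi)$. Hence $\eta_s\sum_x|m_x|\phi_x^2\prec\rho^2\delta\cD_t(\phi)$, which proves \eqref{form}.

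\medskip\noindent\textbf{Step 2.} Let $d:=|a-b|\ge\ell_t(\log N)^2$. Then $\ell_t<N$, so $(\ell_s/\ell_t)^2=\eta_t/\eta_s$. By Lemma \ref{det}(iii), in $\sum_{x,y}U_{ax}X_{xy}U_{by}$ we may restrict to $|x-a|,|y-b|\le d/3$, at the cost $O(N^{-D})$. The same lemma gives
\[
\sum_xU_{ax}\psi_s(x)^2\prec\psi_t(a)^2\eta_s/\eta_t,\qquad\sum_yU_{by}\prec\eta_s/\eta_t.
\]
Since $p\ge4$, we conclude that
\[
|(UXU^{\mathsf T})_{ab}|\prec\delta(\eta_s/\eta_t)^2\psi_t(a)^2(\ell_s/d)^p\le C\delta\Upsilon_t(a,b).
\]

\medskip\noindent\textbf{Step 3.} Let $d\le\ell_t(\log N)^2$. It now suffices to bound each term in
\[
(UXU^{\mathsf T})_{ab}=X_{ab}+(t-s)(Xh^a)_b+(t-s)(Xh^b)_a+(t-s)^2\langle h^a,Xh^b\rangle
\]
by $O_\prec(\rho^2\delta\psi_t(a)^2)$. By Lemma \ref{det}(iii) and \eqref{lip},
\begin{equation}\label{hab}
h_x^a\le C\psi_t(a)^2,\qquad h^b_x\le C\big(\psi_t(a)^2+|x-a|/W^2\big).
\end{equation}
This settles the first two terms. The third is at most
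\[
C\delta\eta_s\ell_s\psi_s(a)^2\big(\psi_t(a)^2+\ell_s/W^2\big)\le C\delta\psi_t(a)^2.
\]

For the fourth we localize \eqref{form}. Put $r_j:=2^j\max\{\rho\ell_s,W^2\psi_t(a)^2\}$. Let $\beta_j(x)$ equal $1$ for $|x-a|\le r_j$, equal $0$ for $|x-a|\ge2r_j$, and be linear in $|x-a|$ in between. The functions $\chi_0:=\beta_0$ and $\chi_j:=\beta_j-\beta_{j-1}$ sum to one, and $O(\log N)$ of them are nonzero. The decay of $\omega_s$ gives
\[
\langle h^a,Xh^b\rangle=\sum_j\langle\chi_jh^a,X\beta_{j+2}h^b\rangle+O(N^{-10}).
\]
By Lemma \ref{det}(iv) and \eqref{hab},
\begin{gather*}
\cD_t(\beta_{j+2}h^b/\mu)\le Cr_j/W^2,\qquad\cD_t(\chi_0h^a/\mu)\le C\psi_t(a)^2,\\
\cD_t(\chi_jh^a/\mu)\le CW^2\psi_t(a)^4/r_j\quad(j\ge1).
\end{gather*}
So \eqref{form} gives the required bound for $j\ge1$. It also gives it for $j=0$ if $r_0=W^2\psi_t(a)^2$. If instead $r_0=\rho\ell_s$, we use \eqref{hab} directly:
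\[
(t-s)^2|\langle\chi_0h^a,X\beta_2h^b\rangle|\le C\eta_s^2\cdot r_0\psi_t(a)^2\cdot\frac\delta{\eta_s}\cdot\frac{r_0}{W^2}\le C\rho^2\delta\psi_t(a)^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{unif}}\label{sec3}

\noindent\textbf{Step 1.} Let $s\le t\le\sigma$ with $s<\sigma$ and $\eta_s\le N^\e\eta_t$. We have $\partial_uU_{u,t}=-S\Theta_t=-U_{u,t}S\Theta_u$. With $\cN'_u:=\cN_u-\cN_s$, Duhamel's formula for \eqref{Xeq} reads
\[
X_t=U_{s,t}X_sU_{s,t}^{\mathsf T}+\cN'_t+\int_s^t\big(S\Theta_t\cN'_uU_{u,t}^{\mathsf T}+U_{u,t}\cN'_u\Theta_tS\big)\,du .
\]
By \eqref{conv} and Lemma \ref{det}(iii), multiplication by $S\Theta_t$ or $\Theta_tS$ has norm $\prec1/\eta_t$ for $\|\cdot\|_t$. Lemmas \ref{Teq} and \ref{stab} therefore give
\[
\|X_t\|_t\prec\rho^2(\|X_s\|_s+N^{C\e}\Phi).
\]
Since $\eta_*\ge1/N$, we can divide $[t_0,t_1]$ into at most $2/\e$ intervals, on each of which $\eta$ varies by a factor at most $N^\e$. Iterating, and using $\rho^{4/\e}=N^{4\e}$, we find
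\begin{equation}\label{Xfinal}
\|X_t\|_t\pe\Phi,\qquad t\le\sigma .
\end{equation}

\medskip\noindent\textbf{Step 2.} By \eqref{jump}, a jump changes $\Lambda$ by $O_\prec(W^{-1/2})$, so $\Lambda_\sigma\le2\Phi^{1/2}$. By \eqref{Xfinal}, Lemma \ref{sce} applies at time $\sigma$ and gives $\Lambda_\sigma\prec\Phi$. Lemma \ref{op} gives $\|\one_\sA G_\sigma\one_\sA\|\prec N^{\e/2}(1+n_\sigma(\sA))$. Thus, for small $\e$, all three bounds in \eqref{boot} hold strictly at time $\sigma$, w.h.p. The paths are right-continuous, so $\sigma=t_1$ w.h.p.

\medskip\noindent\textbf{Step 3.} Lemmas \ref{sce} and \ref{op} and \eqref{Xfinal} now give \eqref{u1} and \eqref{u2} for $G_{t_1}$ and $\Theta_{t_1}$, with an additional factor $N^{C\e}$. In particular $\|G_{t_1}\|\le CN$ w.h.p.

The matrix $\xi(t_1)$ has the law of the truncated $H$. So it can be coupled with the original $H$ in such a way that $\|(H-Z)-(H_{t_1}-Z_{t_1})\|\le N^{1-10p}$ w.h.p. Then $H-Z$ is invertible, and
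\[
\|G-G_{t_1}\|+\|\Theta-\Theta_{t_1}\|\le N^{4-10p}.
\]
This error is far below $\Phi\Upsilon_{t_1}$. As $\e$ is arbitrary, the theorem follows.\qed

\section{Proof of Theorems \ref{main} and \ref{sharp}}

By Fatou's lemma, it suffices to treat $G=(H-Z-\ii\eta_0)^{-1}$ uniformly in $0<\eta_0\le N^{-2}$. We call a quantity \emph{negligible} if it is $\prec N^{-D}$ for every $D$.

Given $\theta\in[4/W,N^{-c}]$, put $\ell:=\min\{N,W^2\theta\}$ and $\eta:=1/(\ell\theta)\le1/(W\theta)$. Define
\[
M':=(1-\eta)M,\qquad Z':=-1/M'-SM',\qquad G':=(H-Z')^{-1},\qquad V:=Z+\ii\eta_0-Z'.
\]
Then $Z'$ is in the bulk. By \eqref{imqve}, its imaginary part $\Gamma'$ and its control parameter $\psi'$ satisfy
\[
\Gamma+c\eta\le\Gamma'\le\Gamma+C\eta,\qquad\psi'^2\le\min\{\psi^2,C\theta\}.
\]
Moreover $\|V\|\le C\eta$ and $\|G'\|\le C/\eta$. Theorem \ref{unif} applies to $G'$ with $\Phi^2=C\theta$ and $\ell_*\le C\ell$. For every coordinate projection $\chi$,
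\begin{equation}\label{geom}
\chi G=G'\chi+G'V\chi G+G'[H,\chi]G .
\end{equation}
The same identity holds for minors.

\subsection{Proof of Theorem \ref{sharp}.}
Denote the maximum in the theorem by $\lambda$, and fix a small $\tau>0$. The $(x,x)$ entry of $(H-Z-\ii\eta_0)G=1$, together with \eqref{qve}, gives
\[
c\le|M_x(SM)_x|\le C\lambda\Big(1+\sum_u|H_{xu}|\Big)+C|H_{xx}|+C\eta_0 .
\]
So $W^{-1/2}\prec\lambda$. This suffices if $\bar\psi^2\le N^\tau/W$.

Otherwise take $\theta:=N^{-\tau/2}\bar\psi^2$ and $r:=N^{\tau/8}\ell$. Then $\eta\le N^{-\tau/2}$ and $4r\le W^2\bar\psi^2$. By \eqref{psi}, $\Gamma(\Bl(x,r))\le2\bar\psi^{-2}$. By \eqref{ward}, \eqref{u1} and \eqref{imqve}, w.h.p.
\[
\sum_{u\ne x}\Gamma'_u|G'_{ux}|^2=\im G'_{xx}-\Gamma'_x|G'_{xx}|^2=|M_x|^2(S\mu)_x+o(1)\ge c .
\]
The terms outside $\Bl(x,r)$ are negligible. Inside this ball, $\Gamma$ contributes $\prec\theta\bar\psi^{-2}=N^{-\tau/2}$. Hence $\|\one_{\Bl(x,r)}G'\mathbf e_x\|^2\ge c/\eta$.

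Now use \eqref{geom} with $\chi=\one_{\Bl(x,3r)}$. The matrix $\one_{\Bl(x,r)}G'[H,\chi]$ is negligible, and $[H,\chi]$ is supported in $\Bl(x,4r)$. Thus
\[
c/\eta\le C\|\one_{\Bl(x,4r)}G\mathbf e_x\|^2\le C(1+r\lambda^2).
\]
It follows that $\lambda^2\ge cN^{-\tau/8}\theta\ge N^{-\tau}\bar\psi^2$.\qed

\subsection{Small singular values.}
The following lemma is all that we need to know about the distant part of the matrix. Its proof adapts the upper bound on the density of states in \cite{ESY}.

\begin{lemma}\label{few}
Let $\sB$ be contained in a bounded number of blocks. Let $\Sigma$ be a deterministic complex symmetric matrix on $\sB$ with $\im\Sigma\ge0$. For fixed $\e>0$, w.h.p.\ $H_{\sB\sB}-\Sigma$ has at most $N^\e$ singular values below $1/N$. The estimate is uniform in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathsf G:=(H_{\sB\sB}-\Sigma-\ii/N)^{-1}$. This matrix and its minors have norm at most $N$. The number in question is at most $4N^{-2}\|\mathsf G\|^2_\HS$. Let $I$ be the intersection of $\sB$ with a block. It suffices to exclude that $j:=N^{-2}\|\mathsf G\one_I\|_\HS^2\ge N^{\e/2}$.

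For $v\in I$, write the off-diagonal part of column $v$ of $H_{\sB\sB}-\Sigma$ as $\xi+\beta$, where $\xi=(H_{uv})_{u\in I\setminus v}$. Let $\Pi$ project onto the span of $\mathsf G^{(v)}\beta$, and put $A:=N^{-1}(1-\Pi)\mathsf G^{(v)}\one_I$. Then $A$ is independent of $\xi$ and $\|A\|\le1$. Since $\mathsf G-\mathsf G^{(v)}$ has rank one, $\|A\|_\HS\ge\sqrt j-3$. If $j\ge N^{\e/2}$, Lemma \ref{lde} gives, w.h.p.,
\[
N^{-2}\|\mathsf G^{(v)}(\xi+\beta)\|^2\ge\|A\xi\|^2\ge cj/W .
\]
On the other hand, $\|\mathsf G\mathbf e_v\|\ge|\mathsf G_{vv}|\,\|\mathsf G^{(v)}(\xi+\beta)\|$ and $|\mathsf G_{vv}|\ge N^{-1}\|\mathsf G\mathbf e_v\|^2$. Hence $\|\mathsf G\mathbf e_v\|^2\le CW/j$. Summing over $v\in I$ gives $j\le C/j$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
By symmetry, it is enough to prove the bound with $\psi(x)$ on the right. Fix $0<\e\le\fc/20$ and take
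\[
\theta:=N^{-\e},\qquad L:=N^\e\ell,\qquad k:=\lfloor N^{6\e}\rfloor,\qquad m:=\lfloor N^{-7\e}\psi(x)^{-2}\rfloor .
\]
Then $\eta\ell=N^\e$, $\eta\le\psi(x)$, and $N^\e k^2\le m\le N^{-7\e}W$. In each block $I$ that meets $\Bl(x,C_sW)$, choose a set $\T_I$ of $m$ sites. Let $\T$ be the union of these sets with $\{x,y\}$. Then $n(\T)\le CN^{-7\e}$. Put
\[
\sh:=H_{\T^c\T},\quad R:=G^{(\T)},\quad R':=G'^{(\T)},\quad A:=(G_{\T\T})^{-1},\quad A':=(G'_{\T\T})^{-1}.
\]
Let $d(u):=\min\{|u-x|,|u-y|\}$. Let $\chi_0$, $\chi_1$ and $\chi$ project onto the sites of $\T^c$ with $d\le3C_sW$, $d\le2L$ and $d\le N^\e L$, respectively. Note that $\sh=\chi_0\sh$. All bounds below hold w.h.p.

\medskip\noindent\textbf{Step 0: Bounds on $R'$.} By \eqref{u2}, $\|(G'-M)_{\T\T}\|\prec N^{-\e/2}$. Hence $\|A'\|\le C$ and $-\im A'\ge c$. For $v\in\T$, Theorem \ref{unif} gives
\begin{equation}\label{Gp}
\|\one_{\T^c}G'\mathbf e_v\|^2\prec\ell\psi(v)^2,\qquad\|P_vG'P_v\|+\|P_vG'\one_\T\|^2\prec W\psi(v)^2 .
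\end{equation}
It also gives $\|\one_\T G'\mathbf e_u\|^2\prec n(\T)$ for $u\notin\T$. By \eqref{schur}, it follows that
\begin{equation}\label{Rp}
\eta\|R'\sh\|^2\prec N^{-6\e},\qquad\|P_vR'P_v\|\prec W\psi(v)^2,\qquad|R'_{uu}|\le C .
\end{equation}
By \eqref{schur} and \eqref{u1}, $(1-\chi_1)R'\sh$ is negligible, and so is $R'_{uu'}$ whenever $|d(u)-d(u')|\ge2L$. Ward's identity gives
\[
\|R'\|+\|\Gamma^{1/2}R'\|^2+\|R'\mathbf e_u\|^2\le C/\eta .
\]

\medskip\noindent\textbf{Step 1: The low rank decomposition.} We claim that
\begin{equation}\label{lowrank}
\chi_1R\chi_0=\chi_1(R'+R'KR')\chi_0+\sL+O(N^{-10}),\qquad\|K\|\le C\eta,\qquad\operatorname{rank}\sL\le k,
\end{equation}
where $K$ and $\sL$ depend only on $H_{\T^c\T^c}$. In this step $H$ stands for that minor.

Let $Q:=\chi R'V\chi$ and $j_0:=\lceil20/\e\rceil$. By \eqref{geom},
\begin{equation}\label{neumann}
(1-Q^{j_0})\chi R\chi_0=\sum_{j<j_0}Q^j\chi R'\big(\chi_0+[H,\chi]R\chi_0\big).
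\end{equation}
We have $\|Q\|\le C$ and $\|Q\|_\HS^2\le C\eta N^\e L=CN^{3\e}$. So $Q$ has at most $CN^{5\e}$ singular values above $N^{-\e}$. Consequently $Q^{j_0}$ is the sum of a matrix of rank $O(N^{5\e})$ and a matrix $Q_0$ with $\|Q_0\|\le N^{-20}$.

Both $[H,\chi]$ and $\chi_0$ are supported on a set $\sB\subset\T^c$ that is contained in a bounded number of blocks. By Schur's formula, $R_{\sB\sB}=(H_{\sB\sB}-\Sigma)^{-1}$, where $\im\Sigma\ge0$ and $\Sigma$ is independent of $H_{\sB\sB}$. By Lemma \ref{few}, $[H,\chi]R\chi_0$ differs by a matrix of rank at most $N^\e$ from $[H,\chi]R_0\chi_0$, for some $R_0$ with $\|R_0\|\le N$.

Up to a matrix of rank $O(N^{5\e})$, we may thus replace $Q^{j_0}$ by $Q_0$ on the left of \eqref{neumann}, and $R$ by $R_0$ on the right. The right side then has norm $O(N^3)$. Multiply by $\chi_1(1-Q_0)^{-1}=\chi_1+O(N^{-20})$. By the decay of $R'$, the matrix $\chi_1Q^j\chi R'[H,\chi]$ is negligible for $j<j_0$. This proves \eqref{lowrank} with $K=V\chi\sum_{j\le j_0-2}Q^j$.

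\medskip\noindent\textbf{Step 2: $\|G_{\T\T}\|\le C$.} Let $\Pi$ project onto $\Ran(\Gamma^{1/2}\sL)$. It is independent of $\sh$. Apply Lemma \ref{lde} to each column of $\sh$ and each vector of an orthonormal basis of $\Ran\Pi$. With Ward's identity and \eqref{Rp}, this gives
\[
\|\Pi\Gamma^{1/2}\chi_1R'\sh\|_\HS^2\prec\frac kW\sum_{v\in\T}\|\Gamma^{1/2}R'P_v\|^2\le\frac kW\sum_{v\in\T}\|P_vR'P_v\|\prec N^{-\e}.
\]
Also $\|\Gamma^{1/2}R'KR'\sh\|^2\le C\eta\|R'\sh\|^2=o(1)$. Since $(1-\Pi)\Gamma^{1/2}\sL=0$, \eqref{lowrank} yields
\[
(1-\Pi)\Gamma^{1/2}\chi_1R\sh=\Gamma^{1/2}R'\sh+o(1)
\]
in operator norm. For a unit vector $a\in\mathbb C^\T$, \eqref{schur} and \eqref{ward} now give
\begin{align*}
-\im\langle a,Aa\rangle&\ge\langle a,\Gamma a\rangle+\|\Gamma^{1/2}R\sh a\|^2\ge\langle a,\Gamma a\rangle+\tfrac12\|\Gamma^{1/2}R'\sh a\|^2-o(1)\\
&\ge-\tfrac12\im\langle a,A'a\rangle-C\eta(1+\|R'\sh\|^2)-o(1)\ge c .
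\end{align*}
Hence $\|G_{\T\T}\|\le C$.

\medskip\noindent\textbf{Step 3: Delocalization.} We claim that, simultaneously for all $b=\sh^{\mathsf T}w$ with $w\in\Ran\sL$,
\begin{equation}\label{deloc}
|b_x|+|(G'_{\T\T}b)_x|\prec N^{7\e}\psi(x)\|b\| .
\end{equation}
Let $I$ be a block meeting $\Bl(x,C_sW)$. Let $w_I$ be the restriction of $w$ to $I\setminus\T$, and $\Xi:=H_{\T_I,I\setminus\T}$. Condition on all entries of $H$ other than those of $\Xi$ and its transpose. Then $w_I$ and $b|_{\T_I}-\Xi w_I$ range over fixed spaces of dimension at most $k$. Let $\Pi_I$ project onto the second space. Lemma \ref{lde}, applied in orthonormal bases of these spaces, gives
\[
\|\Xi w_I\|^2\ge\frac{c_sm-O_\prec(k\sqrt m)}W\|w_I\|^2,\qquad\|\Pi_I\Xi w_I\|^2\prec\frac{k^2}W\|w_I\|^2 .
\]
Therefore $\|b\|^2\ge\|(1-\Pi_I)\Xi w_I\|^2\ge cmW^{-1}\|w_I\|^2$. In the same way, Lemma \ref{lde} applied to row $x$ gives
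\[
|b_x|^2\prec\frac kW\sum_I\|w_I\|^2\le\frac{Ck}m\|b\|^2\le CN^{13\e}\psi(x)^2\|b\|^2 .
\]

Next let $\tilde b:=b-b_x\mathbf e_x$. It ranges over a space of dimension at most $k$ that is independent of row $x$. By \eqref{schur},
\[
(G'_{\T\T}b)_x=G'_{xx}\Big(b_x-\sum_uH_{xu}(G'^{(x)}\tilde b)_u\Big).
\]
The sum is $\prec(k/W)^{1/2}\|P_xG'^{(x)}\one_\T\|\|b\|$. By \eqref{schur}, \eqref{u1} and \eqref{Gp}, $\|P_xG'^{(x)}\one_\T\|\prec W^{1/2}\psi(x)$. This proves \eqref{deloc}.

\medskip\noindent\textbf{Step 4: Conclusion.} By \eqref{schur} and \eqref{lowrank},
\[
A'-A=Y+\sh^{\mathsf T}\sL\sh,\qquad Y=V_{\T\T}+(R'\sh)^{\mathsf T}K(R'\sh)+O(N^{-8}).
\]
We have $\|Y\|\le C$. Since $R'\sh\,G'_{\T\T}\mathbf e_x=-\one_{\T^c}G'\mathbf e_x$, \eqref{Gp} and \eqref{Rp} give $\|\mathbf e_x^{\mathsf T}G'_{\T\T}Y\|\prec\psi(x)$. By Step 2, the vector
\[
b:=\sh^{\mathsf T}\sL\sh\,G_{\T\T}\mathbf e_y=(A'-Y)G_{\T\T}\mathbf e_y-\mathbf e_y
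\]
has norm $O(1)$, and \eqref{deloc} applies to it. From $G_{\T\T}-G'_{\T\T}=G'_{\T\T}(A'-A)G_{\T\T}$ we conclude that
\[
G_{xy}-G'_{xy}=\mathbf e_x^{\mathsf T}G'_{\T\T}YG_{\T\T}\mathbf e_y+(G'_{\T\T}b)_x\prec N^{7\e}\psi(x).
\]
Finally, $G'_{xy}-M_x\delta_{xy}\prec\psi(x)$, by \eqref{u1} and $\eta\le\psi(x)$. As $\e$ is arbitrary, the theorem follows.\qed

\section{Properties of $M$ and $\Theta$}\label{sec5}

We now prove Lemma \ref{det}. By \eqref{imqve}, the nonnegative matrix
\[
q_{xy}:=t|M_x|^2S_{xy}\mu_y/\mu_x
\]
has row sums at most $t$.

\subsection{The stability.}
Part (i) is a version of the usual bulk stability bound; compare \cite[Lemma 4.2]{BFYY}. We first bound $(1-tM^2S)^{-1}$ on $\ell^\infty$. After conjugation by $\mu$, the equation to be solved is
\[
v=\alpha w+b,\qquad w:=qv,\qquad\alpha_x:=M_x^2/|M_x|^2.
\]
Here $|1-\alpha_x|=2\mu_x/|M_x|\ge c$. The case $t\le1/2$ is immediate, so let $t>1/2$. Suppose that $\|v\|_\infty=|v_x|=1$ and that $\beta:=\|b\|_\infty$ is small. Let $I$ be the block containing $x$. For $y\in I$, \eqref{band} gives
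\[
\frac c{|I|}\sum_{u\in I}|v_u-w_y|^2\le\sum_uq_{yu}|v_u-w_y|^2\le1-|w_y|^2 .
\]
For $y=x$ the right side is at most $2\beta$. So some $y\in I$ has $|v_y-w_x|\le C\beta^{1/2}$, and then $1-|w_y|^2\le C\beta^{1/2}$. Comparing the inequalities for $x$ and for this $y$ gives $|w_x-w_y|\le C\beta^{1/4}$. Hence $|v_y-w_y|\le C\beta^{1/4}$. But $|v_y-w_y|\ge|1-\alpha_y||w_y|-\beta\ge c$. Thus $\beta$ is bounded below, as required.

Conjugation by the weight $e^{c'|x-\cdot|/W}$ changes $tM^2S$ by $O(c')$ in the $\ell^\infty$ operator norm. For small $c'$ it follows that
\[
|((1-tM^2S)^{-1}b)_x|\le C\max_ye^{-c'|x-y|/W}|b_y| .
\]
By \eqref{lip}, $\psi_t(y)^2\le\psi_t(x)^2(1+|x-y|/W)$. This proves (i).

\subsection{The Dirichlet form.}
Split $J$ into intervals with between $W/4$ and $W/2$ sites, and let $\bar\phi$ be the average of $\phi$ on each of them. Summing differences of neighboring averages, we get
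\[
\sum_{x\in J}(\phi_x-\bar\phi_x)^2\le C\cD_{t,J}(\phi),\qquad\max_{x,y\in J}(\bar\phi_x-\bar\phi_y)^2\le\frac{C|J|}{W^2}\cD_{t,J}(\phi).
\]
Since $\Gamma_t\le C$, the first bound implies
\[
\Gamma_t(J)\min_{x\in J}\bar\phi_x^2\le\sum_{x\in J}\Gamma_{t,x}\bar\phi_x^2\le C\cD_{t,J}(\phi).
\]
These three bounds prove \eqref{poinc}, because $1/|J'|\le|J|/W^2$.

Since $\psi\le\Phi$, every ball $J$ of radius $\ell_*$ has $\Gamma(J)\ge\Phi^{-2}$. Summing \eqref{poinc} over a cover by such balls gives $\eta_*\|\phi\|^2\le C\cD_t(\phi)$. Together with $\Gamma_t\ge c(1-t)$, this proves (ii), also for $t=1$.

By \eqref{gammat},
\begin{equation}\label{dirichlet}
\langle\mu\phi,\Theta_t^{-1}\mu\phi\rangle=\frac t2\sum_{x,y}S_{xy}\mu_x\mu_y(\phi_x-\phi_y)^2+\sum_x\mu_x\Gamma_{t,x}\phi_x^2\ge c\,\cD_t(\phi).
\end{equation}
For $t\le1/2$ the last step uses $\Gamma_t\ge c$. Hence $\Theta_t^{-1}\ge c\eta_t$ on $[0,1]$. Part (iv) follows from \eqref{dirichlet} and the identity
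\[
\langle\chi h,\Theta_t^{-1}\chi h\rangle=\langle\chi^2h,\Theta_t^{-1}h\rangle+\frac t2\sum_{x,y}S_{xy}(\chi_x-\chi_y)^2h_xh_y .
\]

\subsection{Proof of Lemma \ref{det}(iii).}
The vector $\phi:=h^a/\mu$ solves $\phi_x=(q\phi)_x+|M_x|^2S_{xa}/\mu_x$. As $t<1$, it is nonnegative, and it attains its maximum at a site $x$ with $S_{xa}\ne0$.

Apply \eqref{poinc} with $J'=\Bl(x,C_sW)$ and $J=\Bl(x,r+C_sW)$, where $r$ is the minimizer for $\psi_t(x)$. With \eqref{dirichlet}, this gives for every $x$
\[
(Sh^a)_x^2\le C\psi_t(x)^2\cD_t(\phi)\le C\psi_t(x)^2(Sh^a)_a .
\]
Hence $(Sh^a)_x\le C\psi_t(x)\psi_t(a)$. Since $h^a_x=|M_x|^2(S_{xa}+t(Sh^a)_x)$, the maximum of $h^a$ is at most $C\psi_t(a)^2$. The same formula, together with $(Sh^a)_x=(Sh^x)_a$, then gives $h^a_x\le C\psi_t(x)^2$.

The exponential bound is trivial if $\ell_t=N$. Otherwise we use the Combes--Thomas argument. Conjugate $\Theta_t^{-1}$ by $e^{c'|a-\cdot|/\ell_t}$. The symmetric part changes by $O(c'^2W^2/\ell_t^2)=O(c'^2\eta_t)$ in norm. For small $c'$, the inverse of the conjugated matrix therefore has norm at most $C/\eta_t\le CN$. This completes the proof of Lemma \ref{det}.\qed

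\end{document}
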